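\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{statetheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ein}{Ein}

\title[Complex moments and zeros of the derivative]{Complex moments and zeros of the derivative of the characteristic polynomial of unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda_X$ be the characteristic polynomial of a Haar distributed $X\in U(N)$. Alvarez, Conrey, Rubinstein and Snaith evaluated the $2k$-th moment of $|\Lambda_X'(x)|$ for positive integer $k$. We evaluate it for every $N$, every $x\in\C$, and every complex $k$ for which it exists. For $N\ge3$ this means $\Re k>-1$ inside the unit circle, $\Re k>-5/4$ on it, and all $k$ outside it. Throughout these ranges we prove that the moment at $|x|=e^{-s/N}$, divided by $N^{k^2+2k}$, converges as $N\to\infty$. We deduce an explicit convergent series for the limiting radial distribution of the zeros of $\Lambda_X'$ on the scale $1/N$.
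\end{abstract}

\maketitle

\section{Introduction}

The derivative of the characteristic polynomial of a random unitary matrix is a model for the derivative of the Riemann zeta function, both for its size and for the position of its zeros. For $X\in U(N)$, $N\ge2$, with eigenvalues $e^{i\theta_1},\dots,e^{i\theta_N}$, put
\[
\Lambda_X(x)=\prod_{j=1}^N(1-xe^{-i\theta_j}),\qquad M_N(k,x)=\int_{U(N)}|\Lambda_X'(x)|^{2k}\,dX,
\]
where $dX$ is Haar probability measure. The moment depends on $x$ only through $|x|$. We say that it \emph{exists} if the integral converges absolutely.

Our starting point is the work of Alvarez, Conrey, Rubinstein and Snaith \cite{ACRS}, who express $M_N(k,x)$ through $k\times k$ determinants when $k$ is a positive integer. They reach non-integer $k$ only for $N=2$ and $|x|\ge1$, and they pose the remaining cases as a problem. Non-integer $k$ matters because, by Jensen's formula, the moments near $k=0$ determine the radial distribution of the zeros of $\Lambda_X'$. We remove the restriction on $k$.

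Our main formula concerns $|x|=r<1$. Let $\beta(z)=(1-rz)^k(1-r/z)^{-k}$, with principal powers. For a function $G$ of $z_1,\dots,z_m,w_1,\dots,w_m$ define
\begin{equation}\label{bracket}
\langle G\rangle_m=\frac{(-1)^m}{m!^2}\oint\!\cdots\!\oint G\,\det_{m\times m}\Big[\frac1{1-z_iw_j}\Big]^2\prod_{j=1}^m(z_jw_j)^N\beta(z_j)\beta(w_j)\frac{dz_j\,dw_j}{(2\pi i)^2},
\end{equation}
with contours that lie in the unit disc and enclose $[0,r]$, and with $\langle G\rangle_0=G$. Inside this bracket,
\[
A=kr+(1-r^2)\sum_{j=1}^m\Big(\frac1{w_j-r}-\frac{z_j}{1-rz_j}\Big),
\]
and $B$ is the same expression with $z$ and $w$ exchanged. Write $L_k(y)={}_1F_1(-k;1;y)$.

\begin{statetheorem}[Theorem \ref{inside} below]
Let $|x|=r<1$ and $N\ge4$. The moment exists if and only if $\Re k>-1$, and then
\begin{equation}\label{main}
M_N(k,x)=\frac{\Gamma(k+1)}{(1-r^2)^{k^2+2k}}\sum_{m=0}^\infty\big\langle L_k(-AB)\big\rangle_m .
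\end{equation}
\end{statetheorem}

For positive integer $k$ the series stops at $m=k$. Theorem \ref{inside} also gives the moment as an integral of a Toeplitz determinant, and that form includes $N=3$.

For $|x|\ge1$ there is a more elementary formula. Let $L_n^{(\alpha)}$ be the Laguerre polynomial, taken to be $0$ for $n<0$. For a partition $\mu$ with at most $N$ parts put
\[
c_\mu=\sum_{n=0}^{|\mu|}\binom kn(-N)^{-n}\frac{d^n}{dt^n}\det_{N\times N}\Big[L^{(-k-1)}_{\mu_i-i+j}(t)\Big]\bigg|_{t=0}.
\]

\begin{statetheorem}[Theorem \ref{outside} below]
The moment exists for all $k$ if $|x|>1$, and exactly for $\Re k>-5/4$ if $|x|=1$. In these ranges
\begin{equation}\label{schur}
M_N(k,x)=N^{2k}|x|^{2k(N-1)}\sum_\mu c_\mu^2\,|x|^{-2|\mu|}.
\end{equation}
\end{statetheorem}

Next let $N\to\infty$ with $x$ at distance of order $1/N$ from the circle. For $s>0$ the limiting form of \eqref{bracket} is
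\[
\langle G\rangle_m^s=\frac{(-1)^m}{m!^2}\int\!\cdots\!\int G\,\det_{m\times m}\Big[\frac1{p_i+q_j}\Big]^2\prod_{j=1}^me^{-s(p_j+q_j)}\Big(\frac{1+p_j}{1-p_j}\Big)^k\Big(\frac{1+q_j}{1-q_j}\Big)^k\frac{dp_j\,dq_j}{(2\pi i)^2}.
\]
Each contour consists of the two rays $\frac12+e^{\pm i\pi/4}[0,\infty)$, traversed downwards. Here $A=k+\sum_j\big(\frac2{1-q_j}-\frac2{1+p_j}\big)$, and $B$ has $p$ and $q$ exchanged.

\begin{statetheorem}[Theorems \ref{limit} and \ref{circle} below]
For real $s$, the limit
\begin{equation}\label{bdef}
b_k(s)=\lim_{N\to\infty}N^{-k^2-2k}M_N(k,e^{-s/N})
\end{equation}
exists for $\Re k>-1$ if $s>0$, for $\Re k>-5/4$ if $s=0$, and for all $k$ if $s<0$. It is holomorphic in $k$ and positive for real $k$. For $s\ne0$, with $d=\max(0,-2s)$,
\begin{equation}\label{bseries}
b_k(s)=\frac{\Gamma(k+1)e^{kd}}{|2s|^{k^2+2k}}\sum_{m=0}^\infty\big\langle L_k\big(-(A-d)(B-d)\big)\big\rangle_m^{|s|},
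\end{equation}
read as a limit if $k$ is a negative integer.
\end{statetheorem}

For $N=2$ we supply the formula asked for in \cite[Section 4]{ACRS}.

\begin{statetheorem}[Theorem \ref{two} below]
For $0<r<1$ and $\Re k>-1$,
\begin{multline}\label{N2}
M_2(k,r)=\frac{4^k\Gamma(k+\frac12)}{\sqrt\pi\,\Gamma(k+2)}\,{}_3F_2\big(-k-1,-k,-k;1,\tfrac12-k;r^2\big)\\
+\frac{(2r)^{2k+1}\Gamma(k+1)\Gamma(-k-\frac12)}{\pi\,\Gamma(k+\frac32)\Gamma(-k)}\,{}_3F_2\big(-\tfrac12,\tfrac12,\tfrac12;k+\tfrac32,k+\tfrac32;r^2\big),
\end{multline}
read as a limit if $k+\frac12$ is an integer.
\end{statetheorem}

Finally, let $I_N(s)$ be the expected proportion of the zeros of $\Lambda_X'$ that lie in $|x|\ge e^{-s/N}$. Let $\Ein(y)=\int_0^y(1-e^{-v})\,dv/v$.

\begin{statetheorem}[Theorem \ref{zeros} below]
For every $s>0$, with $k=0$ in the brackets,
\begin{equation}\label{radial}
I(s):=\lim_{N\to\infty}I_N(s)=1-\frac1s+\frac12\sum_{m=1}^\infty\frac d{ds}\big\langle\Ein(AB)\big\rangle_m^s .
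\end{equation}
The series converges absolutely, $I$ is $C^\infty$ on $(0,\infty)$, and $I(s)=1-1/s+O(e^{-cs})$ as $s\to\infty$, for some $c>0$.
\end{statetheorem}

The problem of complex moments was stated by Conrey, Rubinstein and Snaith \cite{CRS}, who found $b_k(0)$ for integer $k$; see also Dehaye \cite{De}. On the unit circle, the first moments with exponents other than even integers are due to Winn \cite{Wi}. Limits for positive real exponents were established in \cite{AKW,AGKW}, and Bothner and Wei \cite{BW1,BW2} give Painlev\'e representations of joint moments with real total exponent. These arguments use the weight $|\Lambda_X(1)|^{2k}$, which ceases to be integrable at $k=-1/2$.

Inside the circle the closest work is that of Simm and Wei \cite{SW}. They show that for \emph{fixed} $r<1$ and $\Re k>-1$ the moment tends to the term $m=0$ of \eqref{main}. When $r\to1$ with $N$, they treat positive integer $k$. Integer moments of higher derivatives are computed in \cite{AAKP,GMS,Sn}, and for complex moments of the zeta function and its derivative see \cite{NW}. Simm and Wei also record a question of Conrey: can the moments be evaluated for real $k$ near $0$ as $|x|\to1$, so as to obtain the radial distribution of the zeros? They answer it at fixed radius, where only a bounded number of zeros is seen on average. Formula \eqref{radial} answers it on the scale $1/N$.

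The function $I$ was introduced by Mezzadri \cite{Me}. He derived the approximation $1-1/s$ from Szeg\H o's theorem and conjectured the behaviour as $s\to0$. Due\~nez et al.\ \cite{DF} proved the leading term of that conjecture and observed numerically that the density is bimodal. We do not prove bimodality, and we obtain no series like \eqref{bseries} at $s=0$.

As in \cite{Me,ACRS}, we write the Fourier transform of $\Lambda_X'/\Lambda_X$ as a Toeplitz determinant. We expand it by the identity of Geronimo--Case and Borodin--Okounkov \cite{GC,BO}. The difficulty is to integrate the expansion term by term, and uniformly in $N$, because the operator in that identity is exponentially large in the Fourier variable. Lemma \ref{Ylemma} replaces it by a bounded operator. We then use a determinant inequality in the manner of Johansson \cite{Jo}, and test functions suggested by the steepest descent method of Deift and Zhou \cite{DZ}.

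\section{A finite-$N$ formula for moments of $\Lambda'(x)$ with $|x|\ge1$}

\begin{theorem}\label{outside}
The moment exists for all $k$ if $|x|>1$, and exactly for $\Re k>-5/4$ if $|x|=1$. In these ranges \eqref{schur} holds, with absolute convergence.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{outside}}]
The zeros $\zeta_1,\dots,\zeta_{N-1}$ of $\Lambda_X'$ lie in the closed unit disc, which settles existence for $|x|>1$. With $\xi_j=\cot(\theta_j/2)$ and $\Sigma=\sum\xi_j$,
\begin{equation}\label{cot}
|\Lambda_X'(1)|=\tfrac12|\Lambda_X(1)|\,|N+i\Sigma|.
\end{equation}
Write $[\xi]=1+|\xi|$. By Weyl's formula, for real $k$ the moment $M_N(k,1)$ is comparable to
\[
\int_{\R^N}[\Sigma]^{2k}\prod_{i<j}(\xi_i-\xi_j)^2\prod_j[\xi_j]^{-2N-2k}\,d\xi .
\]
Where $|\xi_1|\ge\dots\ge|\xi_N|$, the integrand is $\ll[\Sigma]^{2k}\prod[\xi_j]^{-2j-2k}$, and $[\xi_1]\ll[\Sigma][\xi_2]$. For $-5/4<k<-1$ it is therefore
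$\ll[\Sigma]^{-2}[\xi_2]^{-6-4k}\prod_{j\ge3}[\xi_j]^{-2j-2k}$, which is integrable. Larger $k$ follow since $\Lambda_X'(1)$ is bounded. Conversely, keep $\xi_3,\dots,\xi_N$ bounded and separated, and take $|\xi_1+\xi_2|\le1$ with $\xi_1$ large. There the integrand is $\asymp\xi_1^{-6-4k}$, so the integral diverges for $k\le-5/4$.

Now let
\[
\Psi(v)=\prod_{j=1}^N(1-v_j)\cdot\Big(1+\frac1N\sum_{j=1}^N\frac{v_j}{1-v_j}\Big).
\]
In the open unit polydisc every factor has positive real part. So $\Psi^k$ is holomorphic there and $\arg\Psi$ is bounded. For $\rho=1/|x|$ we have $\Psi(\rho e^{i\theta})=\prod(1-\rho\zeta_j)$, and hence $|\Lambda_X'(|x|)|=N|x|^{N-1}|\Psi(\rho e^{i\theta})|$. The Laguerre generating function and the Cauchy and Jacobi--Trudi identities give
\[
\prod_{j=1}^N(1-v_j)^ke^{-tv_j/(1-v_j)}=\sum_\mu\det\big[L^{(-k-1)}_{\mu_i-i+j}(t)\big]s_\mu(v),
\]
where $s_\mu$ is the Schur polynomial. The binomial series then shows that $\Psi^k=\sum c_\mu s_\mu$. Since $|\Psi(v)|^{2k}=\Psi(v)^k\Psi(\bar v)^k$, the orthonormality of the $s_\mu$ proves \eqref{schur} for $\rho<1$. It also gives $\sum|c_\mu|^2\rho^{2|\mu|}=\int|\Psi(\rho e^{i\theta})^k|^2dX$. Finally, $\frac12|1-\zeta_j|\le|1-\rho\zeta_j|\le2$. So for $\Re k>-5/4$ dominated convergence lets $\rho\to1$ in both identities.
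\end{proof}

\section{Finite-$N$ formulas for moments of $\Lambda'(x)$ with $|x|<1$}

Let $0\le r<1$ and put
\[
h(u)=\frac{(1-r^2)u}{1-ru}=r+\frac{u-r}{1-ru},\qquad W=\sum_{j=1}^Nh(e^{-i\theta_j}),
\]
so that $\Lambda_X'(r)=-\Lambda_X(r)W/(1-r^2)$. For $t\in\C$ and $u=e^{i\theta}$ let
\[
f_+=ith(u),\qquad f_-=i\bar th(1/u),\qquad f=f_++f_-,\qquad\phi=e^f.
\]
Then $|\phi|=1$. Let $T_N(g)$ be the $N\times N$ Toeplitz matrix with symbol $g$. By Heine's identity,
\[
D(t):=\int_{U(N)}|\Lambda_X(r)|^{2k}e^{2i\Re(tW)}dX=\det T_N\big(|1-ru|^{2k}\phi\big).
\]

If $F$ is an entire function of the two variables $t,\bar t$, its mean $F^\circ(y)$ over the circle $|t|^2=y$ extends to an entire function of $y$. Define
\[
\I_\kappa[F]=\frac{\Gamma(\kappa+1)^2}{2\pi i}\int F^\circ(-y)\,y^{-\kappa-1}dy,
\]
on Hankel's contour from $-\infty$, around the unit circle, and back. If $\kappa$ stays in a compact set containing no negative integer, then
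\begin{equation}\label{Ibound}
\I_\kappa[F]\ll\sup_{\text{unit bidisc}}|F|+\int_{|t|\ge1}|F(t)|\,|t|^{-2\Re\kappa-2}\,d^2t.
\end{equation}

\begin{theorem}\label{inside}
Let $|x|=r<1$ and $N\ge3$. The moment exists if and only if $\Re k>-1$, and then $M_N(k,x)=(1-r^2)^{-2k}\I_k[D]$. If $N\ge4$, it is also given by \eqref{main}.
\end{theorem}

\subsection{Fourier inversion}

\begin{lemma}\label{riesz}
For $N\ge3$, $k\in\C$, $d\in\R$ and $\Re\kappa>-1$,
\[
\int_{U(N)}|\Lambda_X(r)|^{2k}|W+d|^{2\kappa}dX=\I_\kappa\big[e^{2id\Re t}D(t)\big],
\]
and both sides converge absolutely.
\end{lemma}

\begin{proof}
For $F=e^{2i\Re(tw)}$, $w\neq0$, we have $F^\circ(y)=J_0(2|w|\sqrt y)$. If $-\frac14<\Re\kappa<0$, collapse the contour and use $\int_0^\infty J_0(2\sqrt y)y^{-\kappa-1}dy=\Gamma(-\kappa)/\Gamma(\kappa+1)$. This gives $\I_\kappa[F]=|w|^{2\kappa}$, which continues to $\Re\kappa>-\frac14$. Fubini's theorem proves the lemma for $\Re\kappa>0$.

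Substitute $h(u)=r+e^{i\vartheta}$. Each entry of the Toeplitz matrix becomes
\begin{equation}\label{entry}
e^{2ir\Re t}\int_0^{2\pi}G(\vartheta)e^{2i|t|\cos(\vartheta+\arg t)}d\vartheta
\end{equation}
with $G$ smooth and periodic. Each of the two stationary points contributes $|t|^{-1/2}$ times a bounded matrix of rank one, and the remainder is $O(|t|^{-3/2})$. Hence $D(t)\ll|t|^{-1-3(N-2)/2}\le|t|^{-5/2}$ for $|t|\ge1$. The case $k=0$ shows that $W$ has a bounded density. Both sides are thus holomorphic for $\Re\kappa>-1$.
\end{proof}

In $L^2$ of the unit circle, let $P$ be the orthogonal projection onto the Hardy space $H^2$, and let $H^2_-$ be its kernel. Functions act by multiplication. Put
\[
\Theta=u^N\beta(u),\quad Q=u^NPu^{-N},\quad P_N=P-Q,\quad R=\Theta P\Theta^{-1},\quad E=R-Q,
\]
and $P^\perp=1-P$, $R^\perp=1-R$. Taking the adjoint of $R$ or $E$ replaces $k$ by $\bar k$.

We use the following identity \cite{GC,BO,BaW}. Let $\sigma_\pm=\exp\sum_{n\ge1}l_{\pm n}u^{\pm n}$, with exponentially decaying coefficients, and let $\Xi=u^N\sigma_+/\sigma_-$. Then
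\[
\det T_N(\sigma_+\sigma_-)=\exp\Big(\sum_{n\ge1}nl_nl_{-n}\Big)\det(1-P^\perp\Xi P\Xi^{-1}).
\]
For $D(t)$ we have $\Xi=\Theta e^{f_+-f_-}$, and the exponent is $-k^2\log(1-r^2)-|t|^2-ikr(t+\bar t)$. Define
\[
\tau(\lambda,t)=e^{-|t|^2-ikr(t+\bar t)}\det(1-\lambda P^\perp\Xi P\Xi^{-1})=\sum_{m\ge0}\tau_m(t)\lambda^m,
\]
so that
\begin{equation}\label{Dtau}
D(t)=(1-r^2)^{-k^2}\tau(1,t).
\end{equation}
The operators $P^\perp\Xi P$ and $P\Xi^{-1}P^\perp$ are Hankel matrices, with entries $\frac1{2\pi i}\oint\Xi(z)z^{j+l}dz$ and $\frac1{2\pi i}\oint\Xi(1/w)^{-1}w^{j+l}dw$ for $j,l\ge0$. The Fredholm expansion, with the Andr\'eief and Cauchy--Binet identities, gives
\begin{equation}\label{taum}
\tau_m(t)=\big\langle e^{-|t|^2-itA-i\bar tB}\big\rangle_m .
\end{equation}
The function inside this bracket has $F^\circ(-y)=e^y\sum_n(ABy)^n/n!^2$. Hankel's formula for $1/\Gamma$ therefore yields
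\begin{equation}\label{Itaum}
\I_\kappa\big[e^{2id\Re t}\tau_m\big]=\Gamma(\kappa+1)\big\langle L_\kappa(-(A-d)(B-d))\big\rangle_m .
\end{equation}
It remains to justify summing \eqref{Itaum} over $m$.

\subsection{A bound for the generating function}\label{boundsec}

Put $\eps=(1-r)/(1+r)$. In this subsection $k$ lies in a compact set and $N\eps\ge\delta>0$. The positive constants $c,C$ and all implied constants depend only on that set and on $\delta$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $\|g\|$ for the $L^2$ norm of a function.

\begin{lemma}\label{contour}
We have $\|P^\perp R\|_1+\|RP^\perp\|_1\ll e^{-cN\eps}$. If $|g|\le2$, then
\[
\|gE\|_1+\|Eg\|_1\ll\log(2+\|g\|^2/\eps).
\]
The contours in \eqref{bracket} can be chosen so that $A,B\ll m+1$ on them, and
\begin{equation}\label{brbound}
|\langle G\rangle_m|\le(Ce^{-cN\eps})^m\sup|G|/m!.
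\end{equation}
\end{lemma}

\begin{proof}
Put $z=(1-\eps p)/(1+\eps p)$, and let $p$ run over the boundary of the sector $|\arg(p-\frac12)|\le\pi/4$, $|p-\frac12|\le2/\eps$. The sector contains $[1,1/\eps]$, which corresponds to $[0,r]$. On this contour,
\[
\Big|\frac{1-rz}{1-r/z}\Big|=\Big|z\,\frac{1+p}{1-p}\Big|\asymp1,\qquad1-|z|\asymp\eps|p|,\qquad|dz|\asymp\eps|dp|.
\]
So $\beta\ll1$ and $|z|^N\le e^{-cN\eps|p|}$. On the unit circle $|\beta|\asymp1$.

For $n\ge0$ we have $P^\perp u^n\beta P=\frac1{2\pi i}\oint z^n\beta(z)\Omega_z\,dz$, where $\Omega_z$ is the rank one operator $F\mapsto(PF)(z)/(u-z)$. It satisfies $\|\Omega_z\|_1=(1-|z|^2)^{-1}$ and
\[
\|g\Omega_z\|_1+\|\Omega_zg\|_1\ll(1-|z|)^{-1}\min\big(1,\|g\|(1-|z|)^{-1/2}\big).
\]
Now $P^\perp R=P^\perp u^N\beta P\,\Theta^{-1}$ and $E=u^N(P^\perp\beta P-P\beta P^\perp)\Theta^{-1}$. Also $(P\beta P^\perp)^*$ is $P^\perp\beta P$ with $k$ replaced by $-\bar k$. Integrating over $p$ and taking adjoints proves the trace norm bounds.

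Substitute $w=(1-\eps q)/(1+\eps q)$ as well. Then, exactly,
\begin{equation}\label{mobius}
\begin{gathered}
\det\Big[\frac1{1-z_iw_j}\Big]^2\prod dz_j\,dw_j=\det\Big[\frac1{p_i+q_j}\Big]^2\prod dp_j\,dq_j,\\
A=kr+\sum_j\Big(\frac2{1-q_j}-\frac2{1+p_j}\Big).
\end{gathered}
\end{equation}
Since $|p_i+q_j|\ge1$, Hadamard's inequality bounds the squared determinant on the right by $m^m\le e^mm!$. This proves \eqref{brbound}.
\end{proof}

The next lemma eliminates the large function $e^{f_+-f_-}$ in favour of the unimodular $\phi$. Its proof uses a calculation of Pincus--Helton--Howe type; compare \cite{Eh}.

\begin{lemma}\label{Ylemma}
We have $\tau(\lambda,t)=\det Y$, where
\[
Y=P^\perp R^\perp+PR+P\phi R^\perp+(1-\lambda)P^\perp\bar\phi R .
\]
\end{lemma}

\begin{proof}
Let $H_1=Pf_--P^\perp f_+$, $H_2=f_+-f_-$ and $H_3=f_-R^\perp-f_+R$. Multiplication by $f_+$ preserves the ranges of $P$ and $R$, and multiplication by $f_-$ preserves those of $P^\perp$ and $R^\perp$. Hence
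\[
e^{H_1}=Pe^{f_-}+P^\perp e^{-f_+},\qquad e^{H_3}=e^{f_-}R^\perp+e^{-f_+}R,
\]
and these commute with $P$ and $R$ respectively. Multiplying out gives
\[
Y=e^{H_1}\big(1-\lambda P^\perp e^{H_2}Re^{-H_2}\big)e^{H_2}e^{H_3}.
\]
As $e^{H_2}Re^{-H_2}=\Xi P\Xi^{-1}$, it remains to compute $\det G(1)$, where $G(v)=e^{vH_1}e^{vH_2}e^{vH_3}$.

For smooth $g_1,g_2$, the commutator $[P,g_2]$ is trace class, and $\tr(g_1[P,g_2])=\frac1{2\pi i}\oint g_1\,dg_2$, as one checks on monomials. So the operators
\[
H_1+H_2+H_3=[P,f]+f[P,\Theta]\Theta^{-1},\qquad[H_2,H_3]=\Theta f[P,H_2]\Theta^{-1}
\]
are trace class, with traces $-ikr(t+\bar t)$ and $-2|t|^2$. The operator $G'G^{-1}$ is conjugate to
\[
H_1+H_2+H_3+\int_0^ve^{v'H_2}[H_2,H_3]e^{-v'H_2}dv'.
\]
Therefore $(\log\det G)'=-ikr(t+\bar t)-2v|t|^2$. Integrate over $0\le v\le1$.
\end{proof}

Let $\tilde Y=(1-P\phi P^\perp)\,Y\,(1-(1-\lambda)P^\perp\bar\phi Q)$. The two outer factors are unipotent, with determinant $1$. For $|\lambda|\le2$ they and their inverses have norm at most $4$. In terms of the Fourier coefficients of $\phi$, put
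\[
V_\pm=\sum_{n\ge1}\min(n,N)|\phi_{\pm n}|^2,\qquad V=V_++V_-.
\]
For trace class $Z$, the inequality $y\le e^{y-1}$, applied to the squared singular values of $1+Z$, gives
\begin{equation}\label{detineq}
|\det(1+Z)|^2\le\exp\tr\big((1+Z)^*(1+Z)-1\big)=\exp\big(2\Re\tr Z+\|Z\|_2^2\big).
\end{equation}

\begin{lemma}\label{key}
For $|\lambda|\le1+(2+|t|)^{-2}$,
\begin{gather}
\tr(\tilde Y^*\tilde Y-1)\le-V_-+C\log\big(2+\min(|t|,1/\eps)\big),\label{trace}\\
|\tau(\lambda,t)|\le(2+|t|)^Ce^{-V/4}.\label{taubound}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
Y=1+P(\phi-1)R^\perp+(1-\lambda)P^\perp(\bar\phi-1)R-\lambda P^\perp R,
\]
and $\|\phi-1\|^2\le\min(4,\|f\|^2)\le\min(4,8\eps|t|^2)$. By Lemma \ref{contour}, replacing $R$ by $Q$ changes $Y$ by an operator of norm $O(1)$ and of trace norm $\ll\log(2+\min(|t|,1/\eps))$. This replacement turns $\tilde Y$ into
\[
S=P^\perp+P\phi P_N+P\phi(P+\lambda P^\perp)\bar\phi Q .
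\]
The quantity $\|Su^n\|^2-1$ is $0$ for $n<0$, equals $-\|P^\perp\phi u^n\|^2$ for $0\le n<N$, and is at most $(|\lambda|^2-1)\|P^\perp\bar\phi u^n\|^2$ for $n\ge N$. Summing,
\[
\tr(S^*S-1)\le-V_-+3(2+|t|)^{-2}\sum|n||\phi_n|^2 .
\]
The sum $\sum|n||g_n|^2$ is the mean of $|g(u)-g(u')|^2/|u-u'|^2$. So $\sum|n||\phi_n|^2\le\sum|n||f_n|^2=2|t|^2$, and \eqref{trace} follows.

By \eqref{detineq} we get $|\tau|\le(2+|t|)^Ce^{-V_-/2}$. Replacing $t$ by $\bar t$ exchanges $V_+$ and $V_-$, and leaves $\tau$ unchanged by \eqref{taum}. This proves \eqref{taubound}.
\end{proof}

\subsection{Proof of Theorem \ref{inside}}

Lemma \ref{riesz} gives existence for $\Re k>-1$ and the first formula. For the converse, write $W=Nr+\sum e^{i\vartheta_j}$. Take $\vartheta_j=\pi+(j-\frac{N+1}2)\alpha$, where $0<\alpha\le2\pi/N$ solves $\sin(N\alpha/2)=Nr\sin(\alpha/2)$. Then $W=0$. The $N\ge3$ points are distinct, so $W$ is a submersion there and the Weyl density is positive. Thus the density of $W$ is bounded below near $0$, and the moment does not exist for $\Re k\le-1$.

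Now fix $N\ge4$, $r$, $k$ and a small $\eta>0$, and let constants depend on them. We claim that
\begin{equation}\label{decay}
\tau(\lambda,t)\ll|t|^{-2+5\eta}\qquad\text{for }|t|\ge1,\quad|\lambda|=1+(2+|t|)^{-2}.
\end{equation}
To prove this we construct vectors that $Y$ nearly annihilates.

The phase $\varphi=-if$ has two stationary points $v_1,v_2$ on the circle. They divide it into arcs $\Gamma_\pm$, on which $\pm\,d\varphi/d\theta\asymp|t|\varrho$, where $\varrho$ is the distance to $\{v_1,v_2\}$. Let $\omega(z)=((z-v_1)/(z-v_2))^\nu$ be holomorphic off $\overline{\Gamma_+}$, with $\omega(\infty)=1$. Choose $\nu$ so that on $\Gamma_+$ the interior boundary value of $\omega$ is $\lambda$ times the exterior one. After exchanging $v_1$ and $v_2$ if necessary, we may take $\sigma=\Re\nu\in[-\frac12,0]$.

Let $F$ be the exterior boundary value of $\omega$, multiplied by $(1-ru)^k$ and by one of
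\[
1,\qquad u-v_1,\qquad(u-v_1)(u-v_2),\qquad(u-v_1)^2(u-v_2).
\]
Then $F\ll\varrho^a$, with $a=\sigma,\,-\sigma,\,1+\sigma,\,1-\sigma$ respectively. Discard the first choice if $\sigma<\eta-\frac12$. The remaining $F$ are bounded in $L^2$, their Gram determinant is $\gg1$, and their values of $a+\frac12$ sum to at least $4-\eta$.

Put $F_\pm=F1_{\Gamma_\pm}$. The polynomials have degree less than $N$, so $F\in\Theta H^2_-$, that is, $RF=0$. The jump condition gives $F_-+\lambda F_+\in H^2$. Hence the vector $\tilde F=F-R\phi F_+$ satisfies $R^\perp\tilde F=F$ and
\[
Y\tilde F=P\phi F_-+\big(P+(1-\lambda)P^\perp\bar\phi\big)\Theta P^\perp\Theta^{-1}\phi F_+ .
\]
Use a smooth cutoff to remove from $F_\pm$ the part where $\varrho\ll|t|^{\eta-1/2}$. That part has norm $\ll|t|^{(\eta-1/2)(a+1/2)}$. For the rest, consider the $n$-th Fourier coefficient of $\phi F_-$ with $n\ge0$, or of $\Theta^{-1}\phi F_+$ with $n<0$. The phase $\varphi-n\theta$ has derivative of size $\gg|n|+|t|\varrho$. So each integration by parts gains a factor $\ll(\varrho|n|+\varrho^2|t|)^{-1}\ll|t|^{-2\eta}$, and the $\ell^2$ norm of these coefficients decays faster than any power of $|t|$. Thus $\|Y\tilde F\|\ll|t|^{(\eta-1/2)(a+1/2)}$.

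Since $R^\perp\tilde F=F$, the Gram determinant of the $\tilde F$ is $\gg1$. Taking account of the outer factors in $\tilde Y$, we obtain a subspace of dimension $3$ or $4$ on which $\tilde Y$ multiplies volumes by $O(|t|^{-2+5\eta})$. The compression of $\tilde Y^*\tilde Y$ to its orthogonal complement has determinant at most $\exp(\tr(\tilde Y^*\tilde Y-1)+4)$. This is $O(1)$ by \eqref{trace}, because $\eps$ is fixed. Fischer's inequality for the positive operator $\tilde Y^*\tilde Y$ now gives \eqref{decay}.

Integrating over the circle in \eqref{decay}, we have, uniformly in $n$,
\[
\sum_{m>n}\tau_m(t)=\frac1{2\pi i}\oint\frac{\tau(\lambda,t)\,d\lambda}{\lambda^{n+1}(\lambda-1)}\ll|t|^{-2+5\eta}\log(2+|t|).
\]
By \eqref{brbound}, the left side tends to $0$ locally uniformly on $\C^2$ as $n\to\infty$. Since $\eta$ is arbitrary, \eqref{Ibound} and dominated convergence allow us to sum \eqref{Itaum}. With Lemma \ref{riesz} and \eqref{Dtau} we obtain
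\begin{equation}\label{joint}
\int_{U(N)}|\Lambda_X(r)|^{2k}|W|^{2\kappa}dX=\frac{\Gamma(\kappa+1)}{(1-r^2)^{k^2}}\sum_{m\ge0}\big\langle L_\kappa(-AB)\big\rangle_m,
\end{equation}
locally uniformly for $\Re\kappa>-1$. The case $\kappa=k$ is \eqref{main}.\qed

\begin{remark}
If $k$ is a positive integer, the brackets in \eqref{main} are residues at $z_j=w_j=r$. Every term of the Laurent expansion in the $z_j-r$ has total degree at least $m(m-1)-mk-k$. For $m>k$ this exceeds $-m$, so the residue vanishes.
\end{remark}

\section{The large $N$ limit off the unit circle}

\begin{theorem}\label{limit}
Let $s>0$ and $\Re k>-1$, or let $s<0$ and $k\in\C$. The limit \eqref{bdef} exists, locally uniformly in $k$, and is positive for real $k$. It is given by \eqref{bseries}, whose $m$-th term is $O(e^{-cm^{1/7}})$. Moreover, for $\Re k>-1$, as $N(1-r)\to\infty$ with $0\le r<1$,
\begin{equation}\label{meso}
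M_N(k,r)=\frac{\Gamma(k+1)}{(1-r^2)^{k^2+2k}}\Big(L_k(-k^2r^2)+O\big(e^{-cN(1-r)}\big)\Big).
\end{equation}
\end{theorem}

We first show that $\tau$ decays in $t$ uniformly in $N$. The conventions of Section \ref{boundsec} apply.

\begin{lemma}\label{uniform}
For $|t|\ge1$ and $|\lambda|\le1+(2+|t|)^{-2}$,
\begin{equation}\label{ua}
\tau(\lambda,t)\ll|t|^C\exp\big(-c\min(|t|^{1/3},N)-c\min(|t|,N\eps)\big).
\end{equation}
For $|t|\ge1$, $a>0$ and $N\ge8a$,
\begin{equation}\label{ub}
\tau(1,t)\ll_a|t|^{-a}\exp\big(-c\min(|t|,N\eps)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tan(\theta/2)=\eps y$. For $0\le y\le1/\eps$ we have $\eps\le d\theta/dy\le2\eps$. Since $\int_{1/N}^\infty|e^{inv}-1|^2v^{-2}dv\le4\min(|n|,N)$, Parseval's identity gives
\[
V\gg\iint\frac{|\phi(y')-\phi(y)|^2}{(y'-y)^2}\,dy\,dy',
\]
over $y,y'\in[0,1/\eps]$ with $y'-y\ge1/(N\eps)$. In this variable the phase of $\phi$ is
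\[
\varphi=2r\Re t+2|t|\cos(2\arctan y+\arg t).
\]
Fix $1\le y_0\le1/\eps$. On $[y_0/2,y_0]$ the derivative of $\arctan y$ is $\asymp y_0^{-2}$. So there is a subinterval $J$, of length $\gg y_0$, on which $|\sin(2\arctan y+\arg t)|\gg1/y_0$, and hence $|\varphi'|\gg|t|/y_0^3$. As $\varphi'$ is rational of bounded degree, the first derivative test shows that the integral of $\phi$ over any subinterval of $J$ is $O(y_0^3/|t|)$.

Take $\ell=\max(1/(N\eps),Cy_0^3/|t|)$ with $C$ large. Then $\int_{y+\ell}^{y+2\ell}|\phi(y')-\phi(y)|^2dy'\ge\ell$ whenever $[y,y+2\ell]\subset J$. Either $\ell\le|J|/4$ and $V\gg y_0/\ell$, or else $y_0/\ell\ll1$. In both cases
\[
1+V\gg\min(N\eps y_0,|t|/y_0^2).
\]
The choices $y_0=1$ and $y_0=\min(|t|^{1/3},1/\eps)$, inserted in \eqref{taubound}, prove \eqref{ua}.

Since $1/\eps\le N/\delta$, the amplitudes in \eqref{entry} have $C^1$ norm at most $N^C$. Van der Corput's lemma, Hadamard's inequality and \eqref{Dtau} give $|\tau(1,t)|\le(N^{C_1}|t|^{-1/2})^N$ for some $C_1\ge1$. For $|t|\ge N^{4C_1}$ this is at most $|t|^{-N/4}\le|t|^{-a}2^{-N/8}$. For smaller $|t|$, \eqref{ub} follows from \eqref{ua}.
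\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{limit}}]
Take $r=e^{-|s|/N}$, so that $N\eps\to|s|/2$. On the contour of Lemma \ref{contour} we have $z^N\to e^{-|s|p}$ and $\beta(z)\to((1+p)/(1-p))^k$, and $z^N\beta(z)\ll e^{-c|p|}$. By \eqref{mobius} and dominated convergence,
\[
\tau_m(t)\to\tau_m^\infty(t):=\big\langle e^{-|t|^2-itA-i\bar tB}\big\rangle_m^{|s|}.
\]
By \eqref{brbound}, $\tau\to\tau^\infty:=\sum\tau_m^\infty\lambda^m$ locally uniformly in $(\lambda,t,\bar t)\in\C^3$. Let $N\to\infty$ in \eqref{ua} and apply Cauchy's estimate in $\lambda$. For $|t|\ge1$ this gives
\[
\tau_m^\infty(t)\ll|t|^C\exp\big(-c|t|^{1/3}-cm|t|^{-2}\big)\ll\exp\big(-c'|t|^{1/3}-c'm^{1/7}\big).
\]
On the unit bidisc $\tau_m^\infty\ll C^m/m!$. So by \eqref{Ibound} we may apply $\I_\kappa$ to $e^{2id\Re t}\tau^\infty(1,t)$ term by term, and by \eqref{ub} we may take the limit in $N$ under $\I_\kappa$. If $d_N\to d$ are real and $\kappa$ is not a negative integer, then
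\begin{equation}\label{jointlimit}
\I_\kappa\big[e^{2id_N\Re t}\tau(1,t)\big]\to\Gamma(\kappa+1)\sum_{m\ge0}\big\langle L_\kappa(-(A-d)(B-d))\big\rangle_m^{|s|}.
\end{equation}
The convergence is locally uniform in $k$ and $\kappa$. The terms are $O(e^{-cm^{1/7}})$, locally uniformly in $k$, $\kappa$ and $s$.

For $s>0$, take $d_N=0$ and $\kappa=k$, and use Lemma \ref{riesz} and \eqref{Dtau}. For $s<0$, take $d_N=N(1-r^2)/r\to-2s$. Logarithmic differentiation and $|\Lambda_X(1/r)|=r^{-N}|\Lambda_X(r)|$ give
\[
|\Lambda_X'(1/r)|=\frac{r^{2-N}}{1-r^2}\,|\Lambda_X(r)|\,|W+d_N|.
\]
Here $W+d_N$ never vanishes. So by \eqref{ub} the identity of Lemma \ref{riesz} continues to $\Re\kappa>-a/2$ once $N\ge8a$. This proves \eqref{bseries} away from the negative integers, and the maximum principle extends the convergence to them.

Let $k$ be real. Then $D(0)$ is nondecreasing in $r$, by subharmonicity. By Lemma \ref{contour}, $\tau(1,0)\ge\frac12$ when $N\eps$ is a large constant. Hence $\tau^\infty(1,0)>0$ for every $s\neq0$. Now $\tau(1,t)/\tau(1,0)$ is the characteristic function of $W$ under the probability measure proportional to $|\Lambda_X(r)|^{2k}dX$. These laws converge weakly, and their densities are uniformly bounded by \eqref{ub}. So the mean of $|W+d_N|^{2k}$ is bounded below, and $b_k(s)>0$.

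Finally, let $N\eps\to\infty$. By \eqref{brbound}, $\tau(1,t)-\tau_0(t)\ll e^{-cN\eps}$ on the unit bidisc, and also for $|t|\le c'N\eps$ if $c'$ is small. For larger $|t|$ use \eqref{ub} and the Gaussian decay of $\tau_0$. Then \eqref{Ibound} gives
\begin{equation}\label{experror}
\I_\kappa[\tau(1,\cdot)]=\Gamma(\kappa+1)L_\kappa(-k^2r^2)+O(e^{-cN\eps}),
\end{equation}
locally uniformly for $\Re\kappa>-1$. This proves \eqref{meso}.
\end{proof}

\section{The large $N$ limit of the moments of $\Lambda'(1)$}

\begin{theorem}\label{circle}
For $s=0$ the limit \eqref{bdef} exists, locally uniformly in $\Re k>-5/4$. It is positive for real $k$, and $b_k(0)=\lim_{s\uparrow0}b_k(s)$ for $k>0$.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{circle}}]
Let $s<0$. For real $k>-5/4$ the terms of \eqref{schur} are nonnegative, so
\[
M_N(k,1)\ge e^{2ks(N-1)/N}M_N(k,e^{-s/N}).
\]
This will give positivity. For $k>0$, subharmonicity also gives $M_N(k,1)\le M_N(k,e^{-s/N})$. Letting $N\to\infty$ and then $s\uparrow0$ proves convergence for $k>0$. By Vitali's theorem it remains to show that the holomorphic functions $N^{-k^2-2k}M_N(k,1)$ are locally bounded in $\Re k>-5/4$.

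\smallskip\noindent\emph{Step 1: removing the factor $N^{k^2+2k}$.}
Confine $k$ to a large open rectangle in this half-plane. Choose $r$ by $\eps=\delta/N$, where $N\ge2\delta$ and the constant $\delta$ is so large that $\|P^\perp R\|_1\le\frac12$. Let $\psi_\pm=(1-ru^{\pm1})^k$. By \eqref{Dtau}, $D(0)=\det T_N(\psi_+\psi_-)$ is nonzero and is $O(|N^{k^2}|)$. Define
\[
\Pi=\psi_+P_NT_N(\psi_+\psi_-)^{-1}P_N\psi_-=R^\perp(1-P^\perp R)^{-1}P.
\]
To see the equality, note that the first expression is the projection onto $\psi_+P_NL^2\subset H^2\cap\Theta H^2_-$ along $H_-^2+\Theta H^2$. The second is the identity on the former space and vanishes on the latter. Since $R^\perp P=P_N-E+RP^\perp$, we have $\|\Pi-P_N+E\|_1\ll1$. Lemma \ref{contour} gives
\begin{equation}\label{compare}
\|\Pi g\Pi-P_NgP_N\|_1\ll\log(2+N\|g\|^2)\qquad(|g|\le2).
\end{equation}

Let $G$ lie in the range of $\Pi$. It is holomorphic for $|z|<1/r$, and $G/\Theta\in H^2_-$. As $\Theta\ll1$ on $|z|=r^{-1/2}$, the $L^2$ norm of $G$ on that circle is $\ll\|G\|$. Cauchy's formula gives $G^{(j)}\ll_jN^{j+1/2}\|G\|$ on the unit circle. The same holds for $\Pi^*$, which is $\Pi$ with $k$ replaced by $\bar k$. In the variable $y=N\tan(\theta/2)$ we can therefore write
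\[
\Pi g\Pi=\int_\R g(y)\,v(y)\otimes w(y)\,dy .
\]
The vectors $v(y)$ and functionals $w(y)$ are holomorphic in $k$. They are bounded on $\R$, and their first two derivatives are bounded on $[-1,1]$, uniformly in $N$.

We have $|1-u|^{2k}=(1+\eps)^{2k}\psi_+\psi_-\,\omega$, where now $\omega=(y^2/(\delta^2+y^2))^k$. Let $T=N^{-1}\sum\cot(\theta_j/2)$. For $\Re k>-\frac12$, let $\mathfrak m$ be the law of $T$ under the complex measure $(1+\eps)^{-2kN}D(0)^{-1}|\Lambda_X(1)|^{2k}dX$. It is even, and for real $t$ Heine's identity gives
\[
F(t):=\int e^{itT}d\mathfrak m=\det\big(1+\Pi(\omega e^{it/y}-1)\Pi\big).
\]
By \eqref{cot}, the function
\[
\mathcal J(k)=\frac{M_N(k,1)}{(N/2)^{2k}(1+\eps)^{2kN}D(0)}
\]
equals $\int(1+T^2)^kd\mathfrak m$ for $\Re k>-\frac12$. It is holomorphic in the whole rectangle, and it suffices to bound it locally, uniformly in $N$.

\smallskip\noindent\emph{Step 2: smoothness in $t$.}
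Put $g_t=e^{it/y}1_{|y|>1}-1$. Then $F(t)=\det(1+\Pi g_t\Pi+Z_0(t)+Z_1(t))$, where
\[
Z_0(t)=\int_{-1}^1\omega e^{it/y}\,v\otimes w\,dy,\qquad Z_1(t)=\int_{|y|>1}(\omega-1)e^{it/y}\,v\otimes w\,dy .
\]
As $\omega-1\ll y^{-2}$ for $|y|>1$, the operator $Z_1$ and all its derivatives are bounded in trace norm.

\emph{Claim.} Let $\alpha>0$ be non-integral, and let $Z(t)$ be bounded in the H\"older space $C^\alpha(\R)$ with respect to the trace norm. Then $\det(1+\Pi g_t\Pi+Z(t))$ has $C^\alpha$ norm $\ll(2+|t_0|)^C$ on $|t-t_0|\le1$.

Indeed, $1+P_Ng_tP_N$ is a contraction and $N\|g_t\|^2\ll1+t^2$. By \eqref{compare}, our operator differs from this contraction by $O(1)$ in norm and by $O(\log(2+|t|))$ in trace norm. So the right side of \eqref{detineq} is at most $(2+|t|)^C$. Also $\|\Pi g_t\Pi+Z\|_2\ll1+|t|$. Hence the bound persists if we add any $\Delta$ whose norm $\|\Delta\|_*:=|\tr\Delta|+\|\Delta\|_2$ is at most $(1+|t|)^{-1}$. By Cauchy's estimates, each derivative of the determinant with respect to this norm is polynomially bounded in $t$, on the ball of half that radius. For $j\ge1$, \eqref{compare} gives $\|\partial_t^j\Pi g_t\Pi\|_*\ll1+|t|$; in the trace for $j=1$ one pairs $y$ with $-y$. The chain rule proves the claim.

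\smallskip\noindent\emph{Step 3: $\Re k>-\frac12$.}
Locally in $k$, choose a non-integer $\alpha$ with $\max(0,2\Re k)<\alpha<2\Re k+1$. For $|y|\le1$ the $C^\alpha$ norm of $e^{it/y}$ is $\ll|y|^{-\alpha}$, so the claim applies to $F$. By a dyadic partition of unity write
\[
(1+T^2)^k=\sum_{j\ge0}2^{2jk}G_j(2^{-j}T).
\]
The $G_j$ are supported in $[-2,2]$, have uniformly bounded derivatives of each order, and vanish near $0$ for $j\ge1$. For $j\ge1$ the Fourier transform $\hat G_j$ annihilates the Taylor polynomial of $F$ at $0$, and so
\[
\int G_j(2^{-j}T)\,d\mathfrak m=\int\hat G_j(t)F(2^{-j}t)\,dt\ll2^{-j\alpha}.
\]
Summing over $j$ gives $\mathcal J(k)\ll1$.

\smallskip\noindent\emph{Step 4: $-\frac54<\Re k<0$.}
For $-\frac12<\Re k<0$, the cosine transform of $(1+T^2)^k$ gives
\begin{equation}\label{basset}
\mathcal J(k)=\int_0^\infty\mathcal K(t)F(t)\,dt,\qquad\mathcal K(t)=\frac{2\,(t/2)^{-k-1/2}K_{k+1/2}(t)}{\sqrt\pi\,\Gamma(-k)}.
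\end{equation}
We continue this formula to the left. Keep $k$ in a compact subset of the strip that avoids $-1$ and $-\frac12$, and put $\sigma=\Re k$. The kernel $\mathcal K$ decays exponentially, and has the form $\mathcal K_0(t^2)+t^{-2k-1}\mathcal K_1(t^2)$ with $\mathcal K_0,\mathcal K_1$ entire.

Expand $(\delta^2+y^2)^{-k}v(y)$ and $w(y)$ to first order at $y=0$. This gives
\[
Z_0=a_0\,v_0\otimes w_0+a_1(v_0\otimes w_1+v_1\otimes w_0)+Z_2,\qquad a_j(t)=\int_{-1}^1y^j|y|^{2k}e^{it/y}dy,
\]
with $v_j,w_j$ bounded. The integrand of $Z_2$ is $O(|y|^{2\sigma+2})$. So for $\sigma>-\frac54$, $Z_2$ is holomorphic in $k$ and bounded in $C^{1/2}$.

In $a_j$ substitute $y=\pm1/\xi$ and rotate the contours. This continues $a_j(t)$, $t>0$, to an entire function of $k$ that is bounded for $t\ge1$. For $t\le1$ we use
\[
\int_1^\infty\xi^{b-1}e^{\pm it\xi}d\xi=\Gamma(b)(\mp it)^{-b}-\sum_{n\ge0}\frac{(\pm it)^n}{n!\,(n+b)}.
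\]
It shows that $a_0=\gamma_kt^{2k+1}+O(1)$ and $a_1\ll1+t^{2\sigma+2}$, where $\gamma_k$ is independent of $N$.

The determinant is a linear combination of the minors of the coefficient matrix $\left(\begin{smallmatrix}a_0&a_1\\a_1&0\end{smallmatrix}\right)$. Thus
\[
F=F_0+a_0F_1+a_1F_2+a_1^2F_3 .
\]
Each $F_j$ is a fixed linear combination of the determinants obtained by replacing $(a_0,a_1)$ with $(0,0)$, $(1,0)$ and $(0,\pm1)$. So the claim applies to each $F_j$, with $\alpha=\frac12$. Consequently $F$ continues holomorphically in $k$, grows polynomially for $t\ge1$, and for $0<t\le1$ satisfies
\[
F(t)=\gamma_kF_1(0)\,t^{2k+1}+O\big(1+t^{2\sigma+3/2}+t^{4\sigma+4}\big).
\]
The error term is integrable against $\mathcal K$, because $\sigma>-\frac54$. The integral $\gamma_k\int_0^1\mathcal K(t)t^{2k+1}dt$ is independent of $N$, and continues holomorphically to the strip with $-1$ and $-\frac12$ removed. Hence \eqref{basset} continues to this set and gives $\mathcal J(k)\ll1$ on its compact subsets. The maximum principle handles the two omitted points.
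\end{proof}

\section{The case $N=2$}

\begin{theorem}\label{two}
For $0<r<1$ the moment $M_2(k,r)$ exists exactly for $\Re k>-1$, and is given by \eqref{N2}. For $r=0$ it exists exactly for $\Re k>-\frac12$, and equals the first term of \eqref{N2}.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{two}}]
Here $|\Lambda_X'(x)|=2|x-\zeta|$ with $\zeta=(e^{i\theta_1}+e^{i\theta_2})/2$. The law of $\zeta$ is rotation invariant, and $|\zeta|$ has density $\frac4\pi\sqrt{1-\rho^2}$ on $[0,1]$. So the mean of $|\zeta|^{2a}$ is $\Gamma(a+\frac12)/(\sqrt\pi\,\Gamma(a+2))$. This proves the statements about existence and about $r=0$.

Let $-\frac12<k<0$ and $0<\Re z<-k$. The complex beta integral gives the Mellin transform of $M_2$ in the variable $r^2$:
\[
\frac1\pi\int_\C|x|^{2z-2}M_2(k,x)\,d^2x=4^k\,\frac{\Gamma(z)\Gamma(k+1)\Gamma(-k-z)}{\Gamma(1-z)\Gamma(-k)\Gamma(k+z+1)}\cdot\frac{\Gamma(k+z+\frac12)}{\sqrt\pi\,\Gamma(k+z+2)} .
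\]
By Stirling's formula and the reflection formula, the right side is $O(|z|^{-2k-7/2})$ at a fixed distance from its poles. Invert the transform and, as $r<1$, move the contour to the left. The poles $z=-n$ and $z=-k-\frac12-n$, $n\ge0$, are simple. Their residues are the $n$-th terms of the first and second series in \eqref{N2}. Analytic continuation in $k$ finishes the proof.
\end{proof}

The second term of \eqref{N2} vanishes at positive integers $k$, which explains why the integer formula of \cite{ACRS} fails elsewhere. At $(k,r)=(\frac34,\frac15)$ the two terms are about $1.0409$ and $-0.0212$. Their sum agrees with the value $1.01969$ found in \cite{ACRS} by numerical integration.

\section{Radial distribution of the zeros of $\Lambda_X'(x)$}

In this section $k=0$ in all brackets, and $\gamma$ is Euler's constant. The logarithmic average below was computed for $N=2$ in \cite{ACRS}.

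\begin{theorem}\label{zeros}
For $N\ge4$ and $0\le r<1$,
\[
\int_{U(N)}\log|\Lambda_X'(r)|\,dX=-\log(1-r^2)-\frac\gamma2+\frac12\sum_{m=1}^\infty\big\langle\Ein(AB)\big\rangle_m .
\]
For $s>0$ formula \eqref{radial} holds. Its series, and every termwise derivative of it, converges absolutely and locally uniformly. Moreover $I(s)=1-1/s+O(e^{-cs})$ as $s\to\infty$.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{zeros}}]
The mean of $\log|\Lambda_X(r)|$ is zero. For $k=0$ and $m\ge1$ we have $\langle1\rangle_m=0$, since the integrand is holomorphic. Also $\partial_\kappa L_\kappa(-y)|_{\kappa=0}=\Ein(y)$. Differentiating \eqref{joint} at $\kappa=0$ gives the first formula.

Put $e_m(s)=\langle\Ein(AB)\rangle_m^s$. Differentiating \eqref{jointlimit} in the same way gives
\[
J_N(s):=\int_{U(N)}\log\frac{|\Lambda_X'(e^{-s/N})|}N\,dX\ \longrightarrow\ J(s):=-\log2s-\frac\gamma2+\frac12\sum_{m\ge1}e_m(s),
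\]
with $e_m(s)\ll e^{-cm^{1/7}}$ on each compact interval in $(0,\infty)$.

As $k=0$, the contours defining $e_m$ can be deformed to the circles $|p_j-1|=|q_j-1|=\frac12$. So $e_m$ is entire, and $|e_m|\le e^{Cm^2}$ on any fixed disc. On our interval, a Taylor polynomial of degree $O(m^2)$ therefore approximates $e_m$ and its first $j$ derivatives to within $O(e^{-m^2})$. Markov's inequality for polynomials gives $e_m^{(j)}(s)\ll_jm^{4j}e^{-cm^{1/7}}$. Hence $J$ is $C^\infty$ and may be differentiated term by term.

By rotation invariance and Jensen's formula,
\[
J_N(s)=\int_{U(N)}\sum_{j=1}^{N-1}\max\big(-s/N,\log|\zeta_j|\big)\,dX .
\]
So $J_N$ is convex, and its right derivative is $\frac{N-1}N(I_N(s)-1)$. When convex functions converge to a differentiable function, their one-sided derivatives converge as well. Thus $I_N(s)\to1+J'(s)$, which is \eqref{radial}.

Finally, \eqref{experror} gives $J(s)=-\log2s-\gamma/2+O(e^{-cs})$. By convexity, $J'(s)$ lies between the left and right difference quotients of step $e^{-cs/2}$. Therefore $J'(s)=-1/s+O(e^{-cs/2})$.
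\end{proof}

\begin{remark}
Each $e_m$ is a residue and can be expanded explicitly. For $m=1$ put $p=1-2a$ and $q=1-2b$. Then $AB=(1-a-b)^2/(ab(1-a)(1-b))$. Writing $1-a-b=(1-a)(1-b)-ab$ and expanding, one finds
\[
e_1(s)=-e^{-2s}\sum_{j\ge0}(-1)^jL_j^{(-1)}(2s)^2\sum_{n>j}\frac1{n\cdot n!}\binom{2n-2}{n-1-j}.
\]
The first correction to Mezzadri's density $1/s^2$ is $\frac12e_1''(s)$.
\end{remark}

\end{document}
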